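\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{{\large\bf SHARP APPROXIMATION AT THE EDGE OF A SPECTRAL GAP\\
AND INSTABILITY OF THE $\beta$-INVARIANTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords}. Spectral gap, $L^2$ theta functions, Whitney forms,
connected sums, free products.

\noindent{\bf AMS 2020 Subject Classification}. 58J35, 58J50 and 65N25.

\noindent{\bf Abstract}. Carey, Coulhon, Mathai and Phillips proved that
normalised combinatorial $L^2$ theta functions converge uniformly to the
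analytic one if its decay exponent $\beta_j$ is positive. They conjectured that
$\beta_j$ is always positive and is the limit of the combinatorial exponents.
We prove a relative error estimate with no spectral hypothesis. It gives a
necessary and sufficient condition for uniform convergence, and a rate that
cannot be improved in general. We then disprove both conjectures. The second
fails already for functions: in each dimension $n\ge4$ there is a triangulated
closed Riemannian manifold with $\beta_0=5/2$ all of whose fine, uniformly full
subdivisions have $\beta_0=\infty$. We also show that $\beta_0$ depends on the
metric.

\vspace{.2in}

\noindent{\Large\bf Introduction}

\medskip

Let $(M,g)$ be a closed connected Riemannian $n$-manifold with fundamental group
$\Gamma$ and universal cover $\tM$. Write $\Delta_j$ for the Laplacian on $L^2$
$j$-forms on $\tM$ and $\tau$ for the von Neumann trace. Put
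\[
N_j(\lambda)=\tau\big(1_{(0,\lambda]}(\Delta_j)\big),\qquad
\lambda_{0,j}=\inf\{\lambda:N_j(\lambda)>0\},
\]
\[
\theta_j(t)=\int e^{-t\lambda}\,dN_j(\lambda),\qquad
\Theta_j(t)=e^{\lambda_{0,j}t}\theta_j(t)
=\int_0^\infty e^{-y}N_j(\lambda_{0,j}+y/t)\,dy .
\]
The function $\Theta_j$ decreases to $m_j=N_j(\lambda_{0,j})$, which is zero
unless $\lambda_{0,j}$ is a positive $L^2$ eigenvalue. Carey, Coulhon, Mathai
and Phillips \cite{CCMP} introduced the exponents
\[
\beta_j(M,g)=\liminf_{t\to\infty}\frac{-\log\Theta_j(t)}{\log t},\qquad
\overline\beta_j(M,g)=\limsup_{t\to\infty}\frac{-\log\Theta_j(t)}{\log t}.
\]
The Whitney forms of a triangulation $K$ of mesh $\eta$ give combinatorial
versions $N_j^K$, $\lambda_{0,j}^K$, $\theta_j^K$, $\Theta_j^K$, $m_j^K$ and
$\beta_j(K,g)$. Fix $t_0>0$ and let
\[
E_j(K)=\sup_{t\ge t_0}|\Theta_j^K(t)-\Theta_j(t)| .
\]
The main result of \cite{CCMP}, Theorem 4.1 there, is that $E_j(K)\to0$ as
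$\eta\to0$ if $\beta_j(M,g)>0$. No rate is stated. That paper conjectures that
$\beta_j(M,g)>0$ always, and that $\beta_j(K,g)\to\beta_j(M,g)$. The second
conjecture is a hypothesis of its Theorem 7.4 on zeta functions. When
$\lambda_{0,j}=0$ the exponents are Novikov--Shubin invariants, and the
combinatorial and analytic ones are equal by a theorem of Efremov (see
\cite{GS}). Grabowski \cite{Gr} has shown that the Novikov--Shubin invariant of
a group ring element can vanish. I know of no earlier answer to either conjecture
for infinite $\Gamma$ and $\lambda_{0,j}>0$.

Our results are as follows. Section 1 fixes notation. In section 2 we compare
$N_j^K$ with $N_j$ up to an error of order $\eta^2$ in the spectral parameter,
where \cite{CCMP}, following Dodziuk and Patodi \cite{DP}, has
$\eta|\log\eta|$. The tool is the smoothed projection of finite element exterior
calculus, due to Sch\"oberl, Christiansen \cite{Ch} and Arnold, Falk and Winther
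\cite{AFW1}. Its use for discrete eigenvalues is known \cite{AFW2}, and
\cite{L,Wa} develop the theory on closed manifolds. In sections 3 and 4 we prove,
with no spectral hypothesis, that
\[
e^{-C\eta^2t}\le\Theta_j^K(t)/\Theta_j(t)\le e^{C\eta^2t}\qquad(t\ge t_0).
\]
It follows that $E_j(K)\to0$ if and only if $m_j^K\to m_j$, and that this always
holds when $m_j=0$. Moreover $E_j(K)=O(\eta^{2\min(\beta,1)})$ when
$\Theta_j(t)=O(t^{-\beta})$. Section 5 shows that this rate is attained for
$\beta=1/2$. It also gives an example with infinite $\Gamma$ in which
$\beta_2=0$ and uniform convergence fails.

Sections 6 and 7 concern functions on a connected sum with a thin neck. We show
that $\beta_0$ takes both values $5/2$ and $\infty$ on one manifold, which
confirms the dependence on the metric expected in \cite{CCMP}. For a metric at the
transition and a suitable initial triangulation we prove that
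\[
\beta_0(M,g)=5/2,\qquad
\beta_0(K,g)=\infty\quad\mbox{for all sufficiently fine }K .
\]
In this example $\Theta_0^K(t)/\Theta_0(t)$ tends to $1$ when $\eta^2t\to0$ and to
$0$ when $\eta^2t\to\infty$, so the time scale $\eta^{-2}$ is exact. The model
for the construction comes from random walks on free products. Cartwright
\cite{Ca} found that their exponent depends on the walk, and Candellero and Gilch
\cite{CG} showed that it can pass directly from the exponent of one factor to
that of the other. Their generating functions are not available here, and the
combinatorial Laplacian need not be Markovian, so we work with quadratic forms.

Two questions are left open. We do not decide whether
$\liminf\beta_j(K,g)\ge\beta_j(M,g)$ always holds, or whether convergence can be
restored by a good choice of the initial triangulation.

\section{Preliminaries}

This section collects the conventions and standard estimates used later. All
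forms are real. Fix a smooth triangulation $K_0$ of $M$ and identify each of its
simplices with a regular Euclidean simplex of unit side. A rectilinear subdivision
$K$ of mesh $\eta$ is {\em $\kappa$-full} if all its $n$-simplices have volume at
least $\kappa\eta^n$.

\medskip

{\em Throughout, $K$ is a $\kappa$-full subdivision of $K_0$, with $\kappa$ fixed
and $\eta$ sufficiently small.}

\medskip

This is the setting of \cite{DP,CCMP}. The Freudenthal subdivisions of $K_0$ are
$\kappa_n$-full, with $\kappa_n$ depending only on $n$. We take
$\kappa\le\kappa_n$, so that arbitrarily fine $K$ exist.

Let $V^j$ be the space of $L^2$ Whitney $j$-forms of the lifted triangulation of
$\tM$. Their coefficients are affine on each simplex, and those of their
differentials are constant. Let $\delta_K$ be the adjoint of $d:V^j\to V^{j+1}$.
The combinatorial Laplacian is $d\delta_K+\delta_Kd$. We have
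$N_j=F_{j-1}+F_j$, where $F_j(\lambda)$ is the trace of
$1_{(0,\lambda]}(\delta d)$ on $j$-forms, or equally of $1_{(0,\lambda]}(d\delta)$
on $(j+1)$-forms. The same holds for $N_j^K$. The small time heat kernel
asymptotics show that $N_j$ is unbounded and $N_j(\lambda)\le C(1+\lambda)^{n/2}$.

We use the variational principle of \cite{GS} in the following form. Let $H\ge0$
be a $\Gamma$-invariant operator, and let $T$ be a bounded injective $\Gamma$-map
on a Hilbert module $E$ with $\|H^{1/2}Tu\|^2\le\lambda\|Tu\|^2$ for all $u$. Then
$\dim_\Gamma E\le\tau(1_{[0,\lambda]}(H))$, because $1_{[0,\lambda]}(H)T$ is
injective.

We write $\|\cdot\|_1$ for the $H^1$ norm. The next lemma is proved in the
appendix.

\begin{lemma}\label{proj}
There are uniformly bounded projections $\Pi$ of the $L^2$ $j$-forms onto $V^j$
which commute with $d$ and satisfy $\|u-\Pi u\|\le C\eta\|u\|_1$.
\end{lemma}

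Let $I$ be piecewise affine interpolation at the vertices of $K$, and let
$\partial$ denote derivatives in the affine coordinates of the simplices of $K_0$.
Let $f,\chi$ be smooth functions, $w$ a smooth form, $b$ a form with constant
coefficients on each simplex of $K$, and $u\in V^0$. Scaling gives
\begin{align}
\|f-If\|_1&\le C\eta\|\partial^2f\|+O(\eta^2),\label{int}\\
\eta\|\partial w\|&\le C\|w-b\|+O(\eta^2),\label{inv}\\
\|\chi u-I(\chi u)\|_1&\le C\|\chi\|_{C^2}\,\eta\|u\|_1.\label{super}
\end{align}
The terms $O(\eta^2)$ are bounded by $\eta^2$ times a higher Sobolev norm of $f$
or $w$. These estimates hold simplex by simplex, hence on every covering of $M$.

Our examples use the following diffeomorphisms. Take a point $x^*$ interior to a
bounded coordinate domain $U$, and a vector $\xi$. Choose smooth functions
$\zeta_R$, supported in balls shrinking to $x^*$ as $R\to\infty$, with
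$\|\zeta_R\|_{C^1}\to0$ and $\|\partial^2\zeta_R\|=R$. A bump function times a
rapid sine wave of small amplitude will do. For large $R$ the map
$\Phi_R(x)=x+\zeta_R(x)\xi$ is a diffeomorphism $C^1$-close to the identity. The
chain rule gives
\begin{equation}\label{wig}
\big\|\partial^2\big(f\circ\Phi_R-df_{x^*}(\xi)\,\zeta_R\big)\big\|_{L^2(U)}
\le o(R)\,\|f\|_{C^2(U)} .
\end{equation}

\section{Comparison of Spectral Functions}

In this section we compare the two spectral density functions to second order. By
Lemma \ref{proj} and the Weitzenb\"ock formula there is $\epsilon=C\eta^2$ such
that
\begin{equation}\label{gaff}
\|u-\Pi u\|^2\le\epsilon\big(\|u\|^2+\|du\|^2+\|\delta u\|^2\big).
\end{equation}

\begin{proposition}\label{comp}
Let $\epsilon(1+\lambda)<1$ and $\lambda^+=\lambda/(1-\epsilon(1+\lambda))$. Then
$F_j^K(\lambda)\le F_j(\lambda^+)$ and $F_j(\lambda)\le F_j^K(\lambda^+)$.
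\end{proposition}

We need two lemmas. They use only that $\Pi$ is a bounded projection commuting
with $d$, so they hold with the same $\Pi$ for any metric. The first is a standard
argument (cf.\ \cite{AFW1}).

\begin{lemma}\label{down}
Let $a\in V^j$ be orthogonal to the closed Whitney forms, and let $u$ be its
projection on $(\ker d)^\perp$. Then $du=da$, $\delta u=0$ and
$\|a\|^2-\|u\|^2\le\|u-\Pi u\|^2$.
\end{lemma}

\pf The first two claims are clear. The Whitney form $a-\Pi u=\Pi(a-u)$ is closed,
so it is orthogonal to both $a$ and $u$. Hence
$\|u-\Pi u\|^2\ge\|u-a\|^2=\|a\|^2-\|u\|^2$. \done

\begin{lemma}\label{up}
Let $w\in\overline{\operatorname{im}d}$ be a $(j+1)$-form in the domain of
$\delta$, and let $b$ be its projection on $\overline{dV^j}$. Then
$\|\delta_Kb\|\le\|\delta w\|$ and $\|w\|^2-\|b\|^2\le\|w-\Pi w\|^2$.
\end{lemma}

\pf For $a\in V^j$ we have
$\langle\delta_Kb,a\rangle=\langle w,da\rangle=\langle\delta w,a\rangle$. Also
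$\Pi w\in\overline{dV^j}$, so $\|w-b\|\le\|w-\Pi w\|$. \done

\noindent{\bf Proof of Proposition \ref{comp}}. For $a$ in the range of
$1_{(0,\lambda]}(\delta_Kd)$, Lemma \ref{down} and (\ref{gaff}) give
$\|u\|^2\ge(1-\epsilon(1+\lambda))\|a\|^2$. So the $\Gamma$-map $a\mapsto u$ is
injective and $\|du\|^2\le\lambda^+\|u\|^2$. The variational principle on
$(\ker d)^\perp$ gives the first inequality. For the second, argue in the same way
with $w\mapsto b$ on the range of $1_{(0,\lambda]}(d\delta)$. \done

\begin{corollary}\label{weyl}
$|\lambda_{0,j}^K-\lambda_{0,j}|\le C\eta^2\lambda_{0,j}$, and
$N_j^K(\lambda)\le C(1+\lambda)^{n/2}$ for all $\lambda$.
\end{corollary}

\pf The first claim is immediate. If $\epsilon(1+\lambda)\le\frac12$ then
$N_j^K(\lambda)\le N_j(2\lambda)$. Otherwise use
$N_j^K(\lambda)\le\dim_\Gamma V^j\le C\eta^{-n}$. \done

\section{Relative Estimates for Theta Functions}

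Here we pass from spectral density functions to their Laplace transforms.

\begin{proposition}\label{theta}
For $t\ge t_0$,
\[
|\theta_j^K(t)-\theta_j(t)|\le C\eta^2,\qquad
\big|\log\big(\theta_j^K(t)/\theta_j(t)\big)\big|\le C\eta^2t .
\]
\end{proposition}

\pf Let $\lambda(s)=\inf\{\lambda:N_j(\lambda)>s\}$, so that
$\theta_j(t)=\int_0^\infty e^{-t\lambda(s)}ds$. Define
$\lambda^K(s)\in[0,\infty]$ likewise, and put $\mu=\min(\lambda,\lambda^K)$.
Corollary \ref{weyl} gives $\mu(s)\ge cs^{2/n}-1$. Proposition \ref{comp} gives
$|\lambda-\lambda^K|\le2\epsilon\mu(1+\mu)$ wherever $\epsilon(1+\mu)\le\frac12$.
Hence
\begin{equation}\label{pt}
|e^{-t\lambda}-e^{-t\lambda^K}|\le2\epsilon(1+\mu)(1+t\mu)e^{-t\mu}
\le C\eta^2e^{-t\mu/2}.
\end{equation}
Where $\epsilon(1+\mu)>\frac12$ this holds trivially. Integrating in $s$ proves the
first estimate.

Put $a=\lambda(1)+1$. Both theta functions are at least $e^{-ta}$. Choose $s_1$,
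independent of $K$, with $\mu\ge4a$ on $[s_1,\infty)$. On $[0,s_1]$ the ratio of the
two integrands lies between $e^{-C\eta^2t}$ and $e^{C\eta^2t}$. On $[s_1,\infty)$
the right side of (\ref{pt}) is at most $C\eta^2e^{-ta}e^{-t_0\mu/4}$, with integral
at most $C\eta^2e^{-ta}$. So each theta function is at most $e^{C\eta^2t}+C\eta^2$
times the other. \done

\section{The Approximation Theorem}

We can now prove the sharp form of \cite[Theorem 4.1]{CCMP}. Nothing is assumed
about $\lambda_{0,j}$ or $\beta_j(M,g)$.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $g$, $K_0$, $\kappa$ and $t_0$, with the
following properties.

\noindent(1). $e^{-C\eta^2t}\le\Theta_j^K(t)/\Theta_j(t)\le e^{C\eta^2t}$ for all
$t\ge t_0$.

\noindent(2). $E_j(K)\le C\eta^2\sup\{t\Theta_j(t):t_0\le t\le\eta^{-2}\}$. In
particular $E_j(K)\to0$ if $m_j=0$, and $E_j(K)=O(\eta^{2\min(\beta,1)})$ if
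$\Theta_j(t)=O(t^{-\beta})$.

\noindent(3). $E_j(K)-|m_j-m_j^K|\to0$ as $\eta\to0$. Thus $\Theta_j^K\to\Theta_j$
uniformly on $[t_0,\infty)$ along a sequence with $\eta\to0$ if and only if
$m_j^K\to m_j$.
\end{theorem}

\pf Part (1) follows from Proposition \ref{theta} and Corollary \ref{weyl}.

By (1), $|\Theta_j^K(t)-\Theta_j(t)|\le C\eta^2t\Theta_j(t)$ for $t\le\eta^{-2}$.
Both functions are non-increasing, so both are at most $C\Theta_j(\eta^{-2})$ for
$t\ge\eta^{-2}$. This proves the inequality in (2). Its right side is at most
$C\eta\Theta_j(t_0)+C\Theta_j(1/\eta)$, which tends to zero if $m_j=0$.

Letting $t\to\infty$ gives $E_j(K)\ge|m_j-m_j^K|$. Fix $T$. By (1) the convergence
is uniform on $[t_0,T]$. For $t\ge T$, monotonicity gives
\[
m_j^K-\Theta_j(T)\le\Theta_j^K(t)-\Theta_j(t)\le\Theta_j^K(T)-m_j .
\]
So $\limsup\big(E_j(K)-|m_j-m_j^K|\big)\le\Theta_j(T)-m_j$. Let $T\to\infty$. \done

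The exponents can be recovered from combinatorial data, provided that time is
stopped at $\eta^{-2}$. The same truncation gives an unconditional substitute for
the large time part of \cite[Theorem 7.4]{CCMP}.

\begin{corollary}
Along any sequence of subdivisions with $\eta_k\to0$ and $\eta_{k+1}\ge c\eta_k$,
the lower and upper limits of $\log\Theta_j^K(\eta^{-2})/(2\log\eta)$ are
$\beta_j(M,g)$ and $\overline\beta_j(M,g)$. Moreover, locally uniformly in
$\Re s<\beta_j(M,g)$,
\[
\int_1^{\eta^{-2}}t^{s-1}\Theta_j^K(t)\,dt\longrightarrow
\int_1^\infty t^{s-1}\Theta_j(t)\,dt .
\]
\end{corollary}

\pf On $[1,\eta^{-2}]$ the ratio $\Theta_j^K/\Theta_j$ is bounded above and below,
and it tends to $1$ pointwise. Use the monotonicity of $\Theta_j$ for the first claim
and dominated convergence for the second. \done

\section{Calculations on Products}

In this section we show that the condition in Theorem \ref{main}(3) can fail and
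that the rate in (2) can be attained. Let $M=Y\times S^4$ with the product metric
$g$. Here $S^4$ is the unit sphere, and $Y$ is a circle or a closed surface of
curvature $-24$.

\begin{theorem}\label{prod}
In both cases $\lambda_{0,2}=4$. For each $\kappa$ there is a triangulation $K_0$
such that the following holds for all sufficiently fine $K$.

\noindent(1). If $Y$ is a surface, then $m_2>0$, $\beta_2(M,g)=0$ and
$E_2(K)\ge m_2/5$.

\noindent(2). If $Y$ is a circle, then $\Theta_2(t)\sim ct^{-1/2}$ and
$c'\eta\le E_2(K)\le C\eta$.
\end{theorem}

Let $\phi_1,\dots,\phi_5$ be the coordinate functions of $S^4$, scaled so that
$\|d\phi_i\|=1$. The $d\phi_i$ have eigenvalue $4$. The rest of the spectrum of $S^4$
on $1$-forms and $2$-forms lies in $[6,\infty)$. If $Y$ is a surface, the spectrum of
$\widetilde Y$ lies in $[6,\infty)$ apart from the $L^2$ harmonic $1$-forms, whose von
Neumann dimension is $|\chi(Y)|$. So in both cases the spectrum of $\Delta_2$ below
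$6$ comes from the forms $\sum d\phi_i\wedge k_i$, with $k_i$ closed $1$-forms on
$\widetilde Y$. Hence $F_2=0$ below $6$, and for $0\le x\le1$
\[
N_2(4+x)=5|\chi(Y)|\quad\mbox{(surface)},\qquad
N_2(4+x)=\alpha\sqrt x\quad\mbox{(circle)},
\]
with $\alpha>0$. This proves the claims about the analytic invariants.

Use $x_1,\dots,x_4$ as coordinates near the pole $x^*$ where $x_5=1$, and take
$\xi=\partial/\partial x_1$. Let $\Phi_R$ act on the factor $S^4$. Fix any
triangulation of $M$. Replacing it by its image under $\Phi_R$ is equivalent to
keeping it and replacing $g$ by $\Phi_R^*g$, and we do the latter. The projection
$\Pi$ and the norm $\|\cdot\|_1$ still refer to $g$, so the constant in Lemma
\ref{proj} is independent of $R$.

\begin{lemma}\label{split}
There is $C_0$ such that, for $T\ge1$, $R$ large, $\eta<\eta(T,R)$ and
$0\le x\le T\eta^2$,
\[
N_2^K(\lambda_{0,2}^K+x)\le N_2\big(4+1.1(x+C_0\eta^2)\big).
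\]
If moreover $R\ge R(T)$, the right side may be multiplied by $4/5$.
\end{lemma}

\pf Constants $C$ will not depend on $T$ or $R$. We now write $\phi_i$ for
$\phi_i\circ\Phi_R$. These functions are bounded in $C^1$, and $\phi_2$ has not
changed. Apply Lemma \ref{up} to $w=d\phi_2\wedge k$, where $k$ has spectral support
in $[0,\eta^2]$. Since $\|w\|_1\le C\|w\|$, we get $\lambda_{0,2}^K\le4+C\eta^2$.

By Proposition \ref{comp}, $N_2^K=F_1^K$ below $5$. Let $a\in V^1$ be a unit vector
in the spectral subspace of $\delta_Kd$ for $(0,\lambda_{0,2}^K+x]$, and let $u$ be
as in Lemma \ref{down}. With $Q(u)=\|du\|^2-4\|u\|^2$, that lemma gives
\begin{equation}\label{excess}
Q(u)\le x+C\eta^2+C\eta^2\|u\|_1^2 .
\end{equation}
Split $u=u'+u''$ according to the parts $[4,5]$ and $(5,\infty)$ of the spectrum of
$\delta d$. Then $u'$ is the orthogonal sum of the five forms
\[
u_i=\delta(d\phi_i\wedge k_i)=4\phi_ik_i-(\delta k_i)\,d\phi_i ,
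\]
where each $k_i$ has spectral support in $[0,1]$. We have
$du_i=d\phi_i\wedge(4+\Delta)k_i$ and
\[
Q(u)=\sum Q(u_i)+Q(u''),\qquad Q(u_i)\ge4\|\delta k_i\|^2,\qquad
Q(u'')\ge\tfrac15\|du''\|^2\ge\|u''\|^2 .
\]
The Weitzenb\"ock formula gives $\|u\|_1\le C_R$, so $Q(u)\to0$ with $\eta$. Therefore
$u''$ and $(\delta k_i)d\phi_i$ tend to zero in $H^1$, and $\|u'\|\to1$, uniformly in
$a$. Only the terms $4\phi_ik_i$ remain, so $\|u\|_1\le C$ for small $\eta$. Now
(\ref{excess}) gives $Q(u)\le x+C_0\eta^2$. The variational principle for
$a\mapsto u'$ proves the first claim.

Next, $\|du'-da\|=\|du''\|\le C\sqrt T\eta$, so (\ref{inv}) gives
$\|du'\|_1\le C\sqrt T$. On the other hand (\ref{wig}) gives
$\|du'\|_1\ge cR\|k_1\|-o(R)$, because only $x_1$ has a nonzero derivative along
$\xi$ at the pole. Thus $\|u_1\|\le1/10$ for $R\ge R(T)$. Apply the variational
principle to $a\mapsto u'-u_1$, which takes values in four of the five isomorphic
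summands. \done

\noindent{\bf Proof of Theorem \ref{prod}}. For the surface take $x=0$. Then
$m_2^K\le\frac45m_2$, and (1) follows.

For the circle, the upper bound is Theorem \ref{main}(2). Put $t=\sigma\eta^{-2}$, and
fix $T$ and $R\ge R(T)$. Proposition \ref{comp} for $y\le t/2$ and Corollary
\ref{weyl} for $y>t/2$ give
$t^{1/2}N_2^K(\lambda_{0,2}^K+y/t)\le C_{R,\sigma}(1+y)^3$. The first claim of Lemma
\ref{split} applies to each fixed $y$, and the second to $y\le T\sigma$. By Fatou's
lemma,
\[
\limsup_{\eta\to0}\frac{\Theta_2^K(t)}{\Theta_2(t)}\le
\frac{\sqrt{1.1}}{\int_0^\infty e^{-y}\sqrt y\,dy}
\Big(\frac45\int_0^{T\sigma}+\int_{T\sigma}^\infty\Big)e^{-y}\sqrt{y+C_0\sigma}\,dy .
\]
Choose $\sigma$ small and then $T$ large, so that the right side is less than $0.9$.
Then $E_2(K)\ge0.1\,\Theta_2(\sigma\eta^{-2})\ge c'\eta$. \done

\section{Connected Sums with a Thin Neck}

In this section we determine $\beta_0$ on certain connected sums, by an argument
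that treats the analytic and combinatorial Laplacians together. From now on $j=0$,
$n\ge4$, and $\{i,i'\}=\{1,2\}$.

\medskip

\noindent{\bf The manifold}. Let $A_1={\mathbb Z}^5$, and let
$A_2={\mathbb Z}^2\rtimes{\mathbb Z}$ be defined by a hyperbolic matrix. Both groups
are amenable, and $A_2$ has exponential growth. Choose closed $n$-manifolds $M_i$ with
$\pi_1(M_i)=A_i$. On each choose a smooth path of metrics, indexed by
$\sigma\in[0,1]$ and Euclidean on a fixed ball $|x|<2$, such that
\begin{equation}\label{vols}
\vol M_1>\omega_n\vol M_2\ \mbox{ at }\sigma=0,\qquad
\vol M_2>\omega_n\vol M_1\ \mbox{ at }\sigma=1 .
\end{equation}
The constant $\omega_n$ depends only on $n$ and is specified in the proof of Theorem
\ref{crit}.

Let $Y_i=M_i\setminus\{|x|<r\}$, and glue $Y_1$ to $Y_2$ along their boundary sphere
$\Sigma$ to obtain $M$. The {\em neck} is the union of the two annuli
$r\le|x|\le2r$. On it we smooth the metric to $r^2$ times a fixed metric, symmetric
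in the two sides and within a factor $2$ of the Euclidean one. This defines metrics
$g^\sigma$ on $M$.

Triangulate the neck by rescaling a fixed triangulation in which $\Sigma$ is a
subcomplex, and extend to a smooth triangulation $K_*$ of $M$. We let $K_0$ be the
image of $K_*$ under any $2$-bi-Lipschitz diffeomorphism that preserves each simplex.

The symbol $V$ stands either for $H^1$ or for its subspace of functions that are
piecewise affine for $K$. Constants $c,C$ may depend on $\kappa$ and on the two paths
of metrics. They do not depend on $r$, $\sigma$, $K_0$, $K$, or the parameter $z$
below. We first take $r$ small, and then take $\eta$ small depending on $r$ and $K_0$.
Put $\varepsilon=r^{(n-2)/2}$.

The cover $\tM$ is a tree of {\em pieces}, each a copy of $X_1$ or $X_2$, where
$X_i=\widetilde Y_i$. Fix a lift of $\Sigma$, again called $\Sigma$. It divides $\tM$
into two {\em branches} $B_i\supset X_i$. The branch $B_i$ consists of $X_i$ with a copy
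of $B_{i'}$ attached along $a\Sigma$ for each $a\in A_i\setminus\{e\}$. We also use the
intermediate covers
\[
\hM_i=A_i\backslash\tM=Y_i\cup_\Sigma B_{i'} .
\]

\noindent{\bf Local estimates}. We omit the index $i$ when no confusion can arise.
Choose a fundamental polyhedron for $A$ in $\tM_i$, with connected interior containing
the ball $|x|\le3/2$ about $\Sigma$. Let $D\subset X$ be what remains after removing
$|x|<r$. Choose a smooth $\chi\ge0$ of compact support, equal to $1$ on that ball, with
$\sum_aa\chi=1$. Let $\ell(u)$ be the mean of $u$ over $\frac12\le|x|\le1$ in $D$, and
put $\bar u(a)=\ell(a^{-1}u)$.

The elements $h$ for which $hD$ shares a face with $D$ generate $A$. Define $\Delta_A$ on
$\ell^2(A)$ by the form ${\cal E}(\phi)=\sum_{a,h}(\phi(a)-\phi(ah))^2$. Put
$p_y=1_{[0,y]}(\Delta_A)$ and $G_i(y)=\tau(p_y)$, with the trace of $A_i$. As $y\to0$,
\begin{equation}\label{groups}
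G_1(y)\asymp y^{5/2},\qquad G_2(y)=O(y^k)\quad\mbox{for every }k .
\end{equation}
The first estimate is Fourier analysis. The second follows from Varopoulos' bound
$\tau(e^{-t\Delta_A})\le Ce^{-ct^{1/3}}$ for groups of exponential growth \cite{VSC}.

Write $q(u;\Omega)=\int_\Omega|du|^2$ and $q_z(u;\Omega)=q(u;\Omega)-z\int_\Omega u^2$. A
quadratic form and its bilinear form get the same letter. For a function $f$ on
$\Sigma$, let $[f]^2$ be the least value of $\int(|du|^2+r^{-2}u^2)$ over $H^1$
extensions $u$ to half of the neck. For a function defined near $\Sigma$, $[u]$ refers to
its trace.

Functions on $D$ extend across the hole with the energy increased by a bounded factor. So
the Poincar\'e and Hardy inequalities hold on $D$ uniformly in $r$, and
\begin{equation}\label{local}
\|u-\ell(u)\|_{1,D}^2+[u-\ell(u)]^2\le Cq(u;D),\qquad[1]\le C\varepsilon .
\end{equation}
Conversely, each trace $f$ of a function in $V$ has an extension in $V$, supported in the
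neck, of $H^1$ norm at most $C[f]$. For $H^1$, cut off the minimiser. In the piecewise
affine case, then apply on each half of the rescaled neck the Scott--Zhang operator
\cite{SZ}. This locally defined operator preserves piecewise affine boundary values, and
its $H^1$ norm is bounded in terms of the fullness.

\medskip

\noindent{\bf The two thresholds}. Let $\lambda$ be the bottom of $q$ on $V(\tM)$, and $N$
the corresponding spectral density function. As $\Gamma=A_1*A_2$ is not amenable,
$\lambda>0$ by Brooks' theorem \cite{B}. We claim that
\begin{equation}\label{amen}
q_\lambda\ge0\quad\mbox{on }V(\hM_i).
\end{equation}
Lift $\psi\in V(\hM_i)$ to $\tM$, extend $\chi$ by constants to the branches attached to
$X_i$, and put $\psi_0=I(\chi\psi)$. Here and below $I$ is omitted if $V=H^1$. Then
$\sum_aa\psi_0=\psi$. Along F\o lner sets $F\subset A_i$ we have
$|F|^{-1}q_\lambda(\sum_{a\in F}a\psi_0)\to q_\lambda(\psi)$, which proves the claim.
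Testing it with a function equal to $1$ on $Y_i$ outside the neck and to $0$ on $B_{i'}$
gives
\begin{equation}\label{small}
\lambda\vol M_i\le C_n\varepsilon^2 ,
\end{equation}
with $C_n$ depending only on $n$. For $0\le z<\lambda$ the form $q_z$ is coercive on
$V(\hM_i)$. Define
\[
\nu_i(z)=\min\{q_z(\psi):\psi\in V(\hM_i),\ \ell(\psi)=1\},\qquad
\nu_i=\lim_{z\uparrow\lambda}\nu_i(z)\ge0 ,
\]
where $\ell$ is taken on $Y_i$. The next result says that the factor $A_i$ contributes to
the spectrum only at distances of order $\nu_i$ or more from the edge.

\begin{proposition}\label{edge}
(1). For $0<x\le c$,
\[
N(\lambda+x)\le\sum_{i:\ \nu_i\le Cx}G_i(Cx).
\]
In particular $\min(\nu_1,\nu_2)=0$.

\noindent(2). If $V=H^1$ and $\nu_1=0$, then $N(\lambda+x)\ge cx^{5/2}$ for small $x$.
\end{proposition}

The proof takes three lemmas. Fix $0\le z<\lambda$. Each trace $f$ has a unique extension
$u_f\in V(B_i)$ minimising $q_z$. Call the minimum $\Lambda_i(f)$. These forms are bounded
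for $[\,\cdot\,]$, depend norm-continuously on $z$, and satisfy $\Lambda_i(f)\le C[f]^2$.
For $u\in V(X_i)$ put
\[
L_D(u)=q_z(u;D)+\Lambda_{i'}(u|_\Sigma),\qquad L(u)=\sum_{a\in A_i}L_D(a^{-1}u).
\]
Then $L(u)$ is the least value of $q_z$ over extensions of $u$ to $\tM$. Define a positive
invertible $A$-invariant operator $S$ on $\ell^2(A)$ by
\[
\langle S\phi,\phi\rangle=\min\{L(u):\bar u=\phi\}.
\]
By (\ref{local}) and (\ref{small}), for small $r$,
\begin{equation}\label{gard}
\|u\|_{1,X}^2\le C\big(q_z(u;X)+\|\bar u\|^2\big).
\end{equation}
In the first two lemmas we assume that $\Lambda_1,\Lambda_2\ge0$. This assumption will then
be removed.

\begin{lemma}\label{schur}
We have $c\Delta_A\le S-\nu_i(z)\le C\Delta_A$. The minimiser $\psi$ for $\nu_i(z)$
satisfies $\|\psi-1\|_{1,Y_i}\le C\varepsilon$.
\end{lemma}

\pf Write $\nu=\nu_i(z)$, and regard $\psi$ as a periodic function on $X$. By (\ref{local})
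and (\ref{small}), $L_D$ is uniformly bounded for the norm of $H^1(D)$ and uniformly
coercive on $\ker\ell$. Also $|L_D(1,v)|\le C\varepsilon\|v\|_{1,D}$. The functional
\[
b(v)=L_D(\psi,v)-\nu\ell(v)
\]
vanishes on periodic functions that are locally in $V$. Taking $v=\psi-1$ gives
$L_D(\psi-1)=-L_D(1,\psi-1)$, whence $\|\psi-1\|_{1,D}\le C\varepsilon$. Since
$\nu\le L_D(1)$, it follows that $|b(v)|\le C\varepsilon\|v\|_{1,D}$.

Let $u\in V(X)$, $\phi=\bar u$, $w_a=a^{-1}u-\phi(a)\psi$ and $W=\sum_a\|w_a\|_{1,D}^2$.
Then $\ell(w_a)=0$ and
\begin{equation}\label{expand}
L(u)=\nu\|\phi\|^2+\sum_aL_D(w_a)+2\sum_a\phi(a)\,b(a^{-1}u).
\end{equation}
The middle term is comparable to $W$. We have $w_a=hw_{ah}+(\phi(ah)-\phi(a))\psi$. Taking
means over the common face of $D$ and $hD$ gives ${\cal E}(\phi)\le CW$. The same identity
and (\ref{super}) then show that $v_a=I(\chi w_a)$ satisfies $\sum_a\|v_a\|_1^2\le CW$.

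With $\psi_0=I(\chi\psi)$ we have $a^{-1}u=\sum_{h\in A}h(\phi(ah)\psi_0+v_{ah})$, and only
a fixed finite set of $h$ contributes on $D$. For compactly supported $v\in V$ the function
$\sum_hhv$ is periodic, so $\sum_hb(hv)=0$. Therefore the last sum in (\ref{expand}) equals
\[
-\frac12\sum_hb(h\psi_0)\sum_a\big(\phi(a)-\phi(ah)\big)^2
+\sum_{h,a}\big(\phi(ah^{-1})-\phi(a)\big)\,b(hv_a).
\]
This is at most $C\varepsilon W$ in absolute value. For small $r$ we conclude that
$L(u)-\nu\|\phi\|^2\asymp W$, which proves the lower bound. For the upper bound take
$u=\sum_a\phi(a)\,a\psi_0$. Then $\bar u=\phi$ and $W\le C{\cal E}(\phi)$. \done

\begin{lemma}\label{contr}
On the first piece $X$ of $B_i$,
\[
\|u_f\|_{1,X}\le C[f],\qquad\|p_y\bar u_f\|^2\le Cy^{1/2}[f]^2,\qquad
\sum_{a\ne e}[a^{-1}u_f]^2\le\tfrac14[f]^2 .
\]
Moreover $\Lambda_i(f)\ge c[f]^2$.
\end{lemma}

\pf Let $U_\phi$ be the minimiser defining $\langle S\phi,\phi\rangle$. Lemma \ref{schur}
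and (\ref{gard}) give $\|U_\phi\|_{1,X}\le C\|\phi\|$. So
\[
(T\phi)(a)=(\Lambda_1+\Lambda_2)\big(f,(a^{-1}U_\phi)|_\Sigma\big)
\]
defines an $A$-invariant operator with $\|T\|\le C[f]$. The minimising properties of
$U_\phi$ and $u_f$ give $\langle S\bar u_f,\phi\rangle=L(u_f,U_\phi)=(T\phi)(e)$. Hence
$\bar u_f=S^{-1}T^*1_{\{e\}}$. Since $S\ge c\Delta_A$, the variational principle and
(\ref{groups}) give $\tau(1_{[0,x]}(S))\le Cx^{5/2}$. Thus
\begin{align*}
\|p_y\bar u_f\|^2&\le\|T\|^2\,\tau(p_yS^{-2})\\
&\le\|T\|^2\Big(y^{-2}G_i(y)+\tau\big(S^{-2}1_{[0,y]}(S)\big)\Big)\le Cy^{1/2}[f]^2 .
\end{align*}
Taking $y=\|\Delta_A\|$ gives $\|\bar u_f\|\le C[f]$. As $q_z(u_f;X)\le\Lambda_i(f)$, the
first estimate follows from (\ref{gard}). With (\ref{small}) it gives
\begin{equation}\label{lam}
\Lambda_i(f)\ge q(u_f;X)-C\varepsilon^2[f]^2 .
\end{equation}
By (\ref{local}), $[f]^2\le Cq(u_f;D)+C\varepsilon^2[f]^2$. So $\Lambda_i(f)\ge c[f]^2$ for
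small $r$.

Finally choose a smooth cut-off $0\le\rho\le1$ on $D$, equal to $1$ near $\Sigma$ and to $0$
outside $|x|<\frac12$, with $|d\rho|\le C/(|x||\log r|)$. Then $I(\rho u_f)$ extends $f$. By
Hardy's inequality and (\ref{super}),
\[
\Lambda_i(f)\le q\big(I(\rho u_f)\big)\le q(u_f;D)+C[f]^2/|\log r| .
\]
Comparing with (\ref{lam}) gives $q(u_f;X\setminus D)\le C[f]^2/|\log r|$. By (\ref{local}),
$\sum_{a\ne e}[a^{-1}u_f]^2\le Cq(u_f;X\setminus D)+C\varepsilon^2\|\bar u_f\|^2$. This is at
most $\frac14[f]^2$ for small $r$. \done

The set of $z\in[0,\lambda)$ at which $\Lambda_1,\Lambda_2\ge0$ is closed and contains $0$. It
is open by the last claim of Lemma \ref{contr}. So both lemmas hold for all
$z\in[0,\lambda)$.

For a piece $v$ of type $i$, let $\bar u_v\in\ell^2(A_i)$ be the family of local means of $u$
on $v$. Put $P_y=1_{[0,y]}(\Delta_{A_i}+\nu_i)$. Then $P_y\le p_y$, and $P_y=0$ if $\nu_i>y$.

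\begin{lemma}\label{tree}
With sums over the pieces of $B_i$,
\[
\|u_f\|_{1,B_i}\le C[f],\qquad\sum_v\|p_y(\bar u_f)_v\|^2\le Cy^{1/2}[f]^2 .
\]
For every $u\in V(B_i)$ we have $q_\lambda(u;B_i)\ge0$, and for $0<y\le c$
\begin{equation}\label{key}
\|u\|_{1,B_i}^2\le Cy^{-1}q_\lambda(u;B_i)+C\sum_v\|P_y\bar u_v\|^2 .
\end{equation}
\end{lemma}

\pf Let $f=u|_\Sigma$. Identify each piece $v$ with $X_1$ or $X_2$, so that its boundary sphere
nearest to the root of the branch becomes $\Sigma$. Let $f_v$ be the trace of $u$ there, and
write $u=u_{f_v}+w_v$ on $v$. Since $w_v$ vanishes on $\Sigma$, it is $L$-orthogonal to
$u_{f_v}$. If $v'$ runs over the children of $v$, this says
\[
q_z(u;v)+\sum_{v'}\Lambda(f_{v'})=\Lambda(f_v)+L(w_v),
\]
where each $\Lambda$ has the type of its piece. We have
$\sum_v([f_v]^2+\|w_v\|_1^2)\le C\|u\|_1^2<\infty$, so we may sum over $v$ to get
\begin{equation}\label{tele}
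q_z(u;B_i)=\Lambda_i(f)+\sum_vL(w_v)\ge c[f]^2+\sum_vL(w_v)\ge0 .
\end{equation}
By Lemma \ref{contr}, $\sum_{v'}[f_{v'}]^2\le\frac12[f_v]^2+C\|w_v\|_1^2$. Summing, and using
$\|u_{f_v}\|_{1,v}\le C[f_v]$, we obtain
\begin{equation}\label{sum}
\|u\|_{1,B_i}^2+\sum_v[f_v]^2\le C[f]^2+C\sum_v\|w_v\|_1^2 .
\end{equation}
For $u=u_f$ all the $w_v$ vanish, and the first two claims follow from (\ref{sum}) and Lemma
\ref{contr}.

In general, Lemma \ref{schur} and $\nu_i(z)\ge\nu_i$ give
$\|(1-P_y)\bar w_v\|^2\le Cy^{-1}L(w_v)$. With (\ref{gard}) and Lemma \ref{contr} this yields
\[
\|w_v\|_1^2\le Cy^{-1}L(w_v)+C\|P_y\bar u_v\|^2+Cy^{1/2}[f_v]^2 .
\]
Insert this in (\ref{sum}) and absorb the last term, which is possible for small $y$. Then use
(\ref{tele}) and let $z\uparrow\lambda$. \done

The minimiser $\psi$ for $\nu_i(z)$ has $[\psi]\le C\varepsilon$, and on $B_{i'}$ it is the
minimal extension of its trace. Hence
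\begin{equation}\label{psi}
\|\psi-1\|_{1,Y_i}+\|\psi\|_{1,B_{i'}}\le C\varepsilon,\qquad
\sum_{v\subset B_{i'}}\|p_y\bar\psi_v\|^2\le Cy^{1/2}.
\end{equation}
In particular $\|\psi\|\le C$. Using the minimiser at $z'>z$ as a competitor at $z$, and letting
$z'\uparrow\lambda$, we find
\begin{equation}\label{lip}
0\le\nu_i(z)-\nu_i\le C(\lambda-z).
\end{equation}

\noindent{\bf Proof of Proposition \ref{edge}}. (1). On the spectral subspace for
$[\lambda,\lambda+x]$ we have $q_\lambda(u)\le x\|u\|^2$. Add (\ref{key}) for the two branches,
with $y$ a large constant multiple of $x$. This shows that the bounded $\Gamma$-map
$u\mapsto(P_y\bar u_v)_v$ is injective on that subspace. Its target is the sum of the modules
induced to $\Gamma$ from the ranges of the two projections $P_y$. This has $\Gamma$-dimension at
most $\sum_{i:\nu_i\le y}G_i(y)$, which proves the bound. Since $N(\lambda+x)>0$ for all $x>0$,
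some $\nu_i$ vanishes.

(2). Let $J:L^2(\tM)\to\ell^2(A_1)$ be the map $u\mapsto\bar u$ on $X_1$. Minimising $q_z$
subject to $Ju=\phi$ shows that $S^{-1}=J(\Delta_0-z)^{-1}J^*$. Take $z=\lambda-x$. By Lemma
\ref{schur} and (\ref{lip}), $S\le C(\Delta_A+x)$, so $xS^{-1}\ge cp_x$. For
$E=1_{[0,\lambda+kx]}(\Delta_0)$ we have $x(\Delta_0-z)^{-1}\le E+1/k$. Hence
$p_xJEJ^*p_x\ge\frac c2p_x$ for a large constant $k$. The function $h=J^*1_{\{e\}}$ is supported
in a fundamental domain of $\Gamma$. Therefore
\[
\tfrac c2G_1(x)\le\tau(JEJ^*)=\langle Eh,h\rangle\le\|h\|^2N(\lambda+kx),
\]
and (\ref{groups}) finishes the proof. \done

\begin{theorem}\label{crit}
For small $r$ we have $\beta_0(M,g^0)=5/2$ and $\beta_0(M,g^1)=\infty$. Moreover there is
$\sigma$ such that, for $g=g^\sigma$,

\noindent(1). $\Theta_0(t)\asymp t^{-5/2}$ as $t\to\infty$;

\noindent(2). on each $\hM_i$ there is an $L^2$ eigenfunction $\psi_i$ with eigenvalue
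$\lambda_{0,0}$ which satisfies $\ell(\psi_i)=1$ and (\ref{psi}).
\end{theorem}

\pf Take $V=H^1$. By Proposition \ref{edge} and (\ref{groups}), $\Theta_0(t)\asymp t^{-5/2}$ if
$\nu_1=0$, while $\beta_0=\infty$ if $\nu_1>0$.

Suppose that $\nu_i=0$. The minimisers satisfy $q_z(\psi,\cdot)=\nu_i(z)\ell$ and are bounded in
$H^1$. A weak limit as $z\uparrow\lambda$ is a function $\psi_i$ as in (2). By (\ref{psi}), its
means over the spheres $|x|=1$ on the two sides of $\Sigma$ differ by $1+O(\varepsilon)$. The
Cauchy--Schwarz inequality along radii gives $q(\psi_i)\ge c_n\varepsilon^2$, with $c_n$
depending only on $n$. Also $q(\psi_i)=\lambda\|\psi_i\|^2\le2\lambda\vol M_i$. By (\ref{small})
for $i'$, we get $\vol M_{i'}\le\omega_n\vol M_i$ with $\omega_n=2C_n/c_n$.

So (\ref{vols}) forces $\nu_2>0$, hence $\nu_1=0$, at $\sigma=0$. It forces $\nu_1>0$, hence
$\nu_2=0$, at $\sigma=1$. This proves the first claim.

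The number $\lambda$ is continuous in $\sigma$, and so is $\nu_i(z)$ for fixed $z<\lambda$. By
(\ref{lip}), $\nu_i$ is continuous too. The sets $\{\nu_1=0\}$ and $\{\nu_2=0\}$ are thus closed
and nonempty, and they cover $[0,1]$. Take $\sigma$ in their intersection. \done

\section{Non-convergence of the $\beta$-Invariants}

In this section we choose the triangulation so that every fine subdivision breaks the tie
$\nu_1=\nu_2=0$ in favour of $A_2$.

\begin{theorem}\label{counter}
Let $n\ge4$ and $0<\kappa\le\kappa_n$. There are a closed Riemannian $n$-manifold $(M,g)$ and a
smooth triangulation $K_0$ with the following properties. First, $\Theta_0(t)\asymp t^{-5/2}$ as
$t\to\infty$. Second, every sufficiently fine $\kappa$-full subdivision $K$ of $K_0$ satisfies
\[
\Theta_0^K(t)\le Ct^{-5/2}e^{-c\eta^2t}+C_kt^{-k}\qquad(t\ge1)
\]
for every $k$, with constants independent of $K$. In particular
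$\beta_0(M,g)=\overline\beta_0(M,g)=5/2$, whereas $\beta_0(K,g)=\infty$.
\end{theorem}

Fix $r$, $g$ and $\psi_1,\psi_2$ as in Theorem \ref{crit}. Constants may now depend on them. We
write $\lambda$ for the analytic bottom of the spectrum, and $\lambda^K$, $\nu_i^K$ for the
combinatorial quantities. Let $T_i$ and $\rho_i$ be the sums of
$d\psi_i\otimes d\psi_i/\|\psi_i\|^2$ and of $\psi_i^2/\|\psi_i\|^2$ over the fibres of
$\hM_i\to M$. They are smooth, because $\psi_i$ lies in every Sobolev space. The proof of the
theorem again rests on three lemmas.

\begin{lemma}\label{tensor}
There is a tangent vector $\xi$ to $M$ with $T_1(\xi,\xi)>T_2(\xi,\xi)$.
\end{lemma}

\pf Otherwise $T_1\le T_2$. Both traces have integral $\lambda$, so $T_1=T_2$. The eigenvalue
equation gives $2\operatorname{div}T_i=d(\operatorname{tr}T_i-\lambda\rho_i)$. So
$\rho_1-\rho_2$ is constant, and it vanishes since $\int_M\rho_i=1$. But (\ref{psi}) gives
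$\int_{Y_i}\rho_i>\frac12$ for both $i$, a contradiction. \done

We may assume that $\xi$ is based at a point $x^*$ interior to an $n$-simplex $U$ of $K_*$. Put
$t_i=T_i(\xi,\xi)$ and $K_0=\Phi_R(K_*)$. For large $R$, section 6 applies to $K_0$. We work in
the affine coordinates of $K_0$, in which a function $f$ on $U$ reads $f\circ\Phi_R$. Put
\[
e_K^2=\min\{q(\zeta_R-v;U):v\mbox{ piecewise affine for }K\mbox{ on }U\}.
\]
By (\ref{int}) and (\ref{inv}), $cR\eta\le e_K\le CR\eta$ for small $\eta$, with $c,C$ independent
of $R$. Below, $o(1)$ is a quantity that tends to zero when first $\eta\to0$ and then
$R\to\infty$.

Index the lifts of $U$ to $\hM_i$ by $\alpha$. Let $\zeta_\alpha$ be the copy of $\zeta_R$ on the
lift $\alpha$, and $c_\alpha$ the value of $d\psi_i$ on the corresponding lift of $\xi$. By
(\ref{wig}) and (\ref{int}),
\begin{equation}\label{dec}
\psi_i=\sum_\alpha c_\alpha\zeta_\alpha+f_i,\qquad\sum_\alpha c_\alpha^2=t_i\|\psi_i\|^2,\qquad
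\|f_i-If_i\|_1=o(1)\,e_K .
\end{equation}

\begin{lemma}\label{upper}
$\lambda^K-\lambda\le(t_2+o(1))\,e_K^2$.
\end{lemma}

\pf Let $v$ realise $e_K$, normalised so that $w=\zeta_R-v$ has mean zero on $U$. Fix $R$. The
functions $w/e_K$ are bounded in $H^1(U)$ and $q$-orthogonal to the piecewise affine functions,
which become dense as $\eta\to0$. So they tend to zero weakly, and hence in $L^2(U)$.

Take a cut-off $0\le\rho\le1$ supported in the interior of $U$ and equal to $1$ near the support
of $\zeta_R$. Put $v'=I(\rho v)$, so that $\zeta_R-v'=\rho w+(\rho v-I(\rho v))$. The second term
is supported where $v=-w$, so its $H^1$ norm is $O(\eta e_K)$ by (\ref{super}). Therefore
$q(\zeta_R-v')\le(1+o(1))e_K^2$.

On $\hM_2$ put $u=\sum c_\alpha v'_\alpha+If_2$. Then $u\to\psi_2$ in $L^2$. By the eigenvalue
equation and (\ref{dec}),
\[
q_\lambda(u)=q_\lambda(u-\psi_2)\le q(u-\psi_2)\le(t_2+o(1))\|\psi_2\|^2e_K^2 .
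\]
The combinatorial case of (\ref{amen}) gives $(\lambda^K-\lambda)\|u\|^2\le q_\lambda(u)$. \done

\begin{lemma}\label{lower}
Let $u^K$ be piecewise affine $H^1$ functions on $\hM_1$ with $u^K\to\psi_1$ in $L^2$ as
$\eta\to0$. Then $q_\lambda(u^K)\ge(t_1-o(1))\|\psi_1\|^2e_K^2$.
\end{lemma}

\pf Let $v=1_{[0,R]}(\Delta)u^K$, where $\Delta$ is the Laplacian of $\hM_1$ and $R>\lambda$. By
(\ref{amen}) and the spectral theorem, $q_\lambda(u^K)\ge(1-\lambda/R)\,q(u^K-v)$. For fixed $R$,
the function $f=v-\psi_1$ tends to zero in every Sobolev norm, so $\|f-If\|_1=o(\eta)$. By
(\ref{dec}), $v-u^K$ therefore differs from
\[
\sum_\alpha c_\alpha\zeta_\alpha+(If_1+If-u^K)
\]
by $o(1)e_K$ in $H^1$. The term in parentheses is piecewise affine. So the displayed function has
energy at least $c_\alpha^2e_K^2$ on the lift $\alpha$. Sum over $\alpha$. \done

\noindent{\bf Proof of Theorem \ref{counter}}. Put $\gamma=\frac12(t_1-t_2)\|\psi_1\|^2>0$. We
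claim that, for large $R$,
\begin{equation}\label{gap}
\nu_1^K\ge\gamma e_K^2\quad\mbox{for all sufficiently fine }K .
\end{equation}
If not, then for arbitrarily large $R$ there is a sequence of subdivisions with $\eta\to0$ and
$\nu_1^K<\gamma e_K^2$. Let $u^K$ be the minimiser for $\nu_1^K(\lambda^K-\eta^3)$. By (\ref{lip})
and Lemma \ref{upper},
\begin{equation}\label{last}
q_\lambda(u^K)\le\gamma e_K^2+C\eta^3+(t_2+o(1))\|u^K\|^2e_K^2 .
\end{equation}

We show that $w=u^K-\psi_1$ tends to zero, for fixed $R$. The norms $\|u^K\|$ are bounded by
(\ref{psi}), so $q_\lambda(w)=q_\lambda(u^K)\to0$. Since $\ell(w)=0$, (\ref{local}) and
(\ref{small}) give $q_\lambda(w;Y_1)\ge c\|w\|_{1,Y_1}^2$. Lemma \ref{tree} for $V=H^1$ gives
$q_\lambda(w;B_2)\ge0$. So both quantities tend to zero. Both $u^K$ and $\psi_1$ satisfy
(\ref{psi}). Hence (\ref{key}) gives $\limsup\|w\|_{1,B_2}^2\le Cy^{1/2}$ for every small $y$, and
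$w\to0$.

Lemma \ref{lower} now applies. Together with (\ref{last}) it gives
$(t_1-t_2)\|\psi_1\|^2\le\gamma+o(1)$, which is false for large $R$. This proves (\ref{gap}).

Fix such an $R$. Then $\nu_1^K\ge c\eta^2$. By Proposition \ref{edge}(1) and (\ref{groups}), for
every $k\ge n/2$,
\[
N_0^K(\lambda^K+x)\le Cx^{5/2}\,1_{\{x\ge c\eta^2\}}+C_kx^k
\]
for $0<x\le c$. Corollary \ref{weyl} extends this to all $x>0$. Substitution in
$\Theta_0^K(t)=\int_0^\infty e^{-y}N_0^K(\lambda^K+y/t)\,dy$ completes the proof. \done

\section{Appendix}

We prove Lemma \ref{proj}. The construction is that of \cite{Ch,AFW1}; see also \cite{L}. We give
it in order to check that the compactness of $\tM$ is not needed.

Embed $M$ in ${\mathbb R}^N$. For small $y\in{\mathbb R}^N$, let $F_y(x)$ be the point of $M$
nearest to $x+y$. These diffeomorphisms are close to the identity and lift to $\tM$. Fix a small
$s>0$, and let ${\cal R}u$ be the average of $F_{s\eta y}^*u$ against a smooth probability density
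on $|y|<1$. Then $\cal R$ commutes with $d$, and $\|u-{\cal R}u\|\le C\eta\|u\|_1$.

Since $y\mapsto F_y(x)$ is a submersion, ${\cal R}u$ is smooth. Let $T$ be an $n$-simplex of the
lifted triangulation, and $T'$ the union of the simplices meeting it. Then
\[
\sup_T|{\cal R}u|\le C_s\eta^{-n/2}\|u\|_{L^2(T')},\qquad
\sup_T|\partial{\cal R}u|\le C_s\eta^{-n/2}\|u\|_{1,T'} .
\]
Let $\cal I$ be the de Rham map followed by the Whitney map. It commutes with $d$ and fixes
Whitney forms. On $T$ it reproduces forms with constant coefficients and is uniformly bounded in
the supremum norm. The sets $T'$ have bounded overlap. So $Q={\cal I}{\cal R}$ satisfies
$\|Qu\|\le C_s\|u\|$ and $\|u-Qu\|\le C_s\eta\|u\|_1$.

Let $a\in V^j$, and let $\sigma$ be a $j$-face of $T$. Barycentric coordinates are
$C/\eta$-Lipschitz. So if all the barycentric coordinates of $x$ in $\sigma$ exceed $Cs$, then
$F_{s\eta y}(x)$ lies only in simplices that contain $\sigma$. On each of these, $a$ has Lipschitz
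constant at most $C\eta^{-1}\sup_{T'}|a|$ and restricts to the same form on $\sigma$. The remaining
points of $\sigma$ have relative measure $O(s)$. Therefore
\[
\Big|\int_\sigma({\cal R}a-a)\Big|\le Cs\,\eta^j\sup_{T'}|a| .
\]
By the equivalence of norms on affine forms, $\|Qa-a\|\le Cs\|a\|$.

Fix $s$ with $Cs\le\frac12$. The Neumann series inverts $Q$ on each $V^j$, and the inverses commute
with $d$. Then $\Pi=(Q|_{V^j})^{-1}Q$ is a uniformly bounded projection commuting with $d$, and
\[
\|u-\Pi u\|=\|(1-\Pi)(u-Qu)\|\le C\eta\|u\|_1 .
\]
\done

\begin{thebibliography}{CCMP}

\bibitem[AFW1]{AFW1} D. N. Arnold, R. S. Falk and R. Winther, {\em Finite element exterior
calculus, homological techniques, and applications}, Acta Numer. 15 (2006), 1--155.

\bibitem[AFW2]{AFW2} D. N. Arnold, R. S. Falk and R. Winther, {\em Finite element exterior
calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. 47 (2010), 281--354.

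\bibitem[B]{B} R. Brooks, {\em The fundamental group and the spectrum of the Laplacian}, Comment.
Math. Helv. 56 (1981), 581--598.

\bibitem[CG]{CG} E. Candellero and L. A. Gilch, {\em Phase transitions for random walk asymptotics
on free products of groups}, Random Structures Algorithms 40 (2012), 150--181; arXiv:0909.1893.

\bibitem[CCMP]{CCMP} A. L. Carey, T. Coulhon, V. Mathai and J. Phillips, {\em Von Neumann spectra
near the spectral gap}, Bull. Sci. Math. 122 (1998), 203--242. Numbering as in
arXiv:dg-ga/9610019.

\bibitem[Ca]{Ca} D. I. Cartwright, {\em On the asymptotic behaviour of convolution powers of
probabilities on discrete groups}, Monatsh. Math. 107 (1989), 287--290.

\bibitem[Ch]{Ch} S. H. Christiansen, {\em Stability of Hodge decompositions in finite element
spaces of differential forms in arbitrary dimension}, Numer. Math. 107 (2007), 87--106.

\bibitem[DP]{DP} J. Dodziuk and V. K. Patodi, {\em Riemannian structures and triangulations of
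manifolds}, J. Indian Math. Soc. 40 (1976), 1--52.

\bibitem[Gr]{Gr} \L. Grabowski, {\em Group ring elements with large spectral density},
arXiv:1409.3212.

\bibitem[GS]{GS} M. Gromov and M. A. Shubin, {\em Von Neumann spectra near zero}, Geom. Funct.
Anal. 1 (1991), 375--404.

\bibitem[L]{L} M. W. Licht, {\em Smoothed projections over manifolds in finite element exterior
calculus}, arXiv:2310.14276.

\bibitem[SZ]{SZ} L. R. Scott and S. Zhang, {\em Finite element interpolation of nonsmooth functions
satisfying boundary conditions}, Math. Comp. 54 (1990), 483--493.

\bibitem[VSC]{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, {\em Analysis and Geometry on
Groups}, Cambridge University Press, 1992.

\bibitem[Wa]{Wa} T. A. Wasserman, {\em Convergence of finite element exterior calculus for the
Hodge--Dirac and Hodge--Laplace problems on closed Riemannian manifolds}, arXiv:2611.12171.

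\end{thebibliography}

\end{document}
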